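\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ir}{\operatorname{ir}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title{Induced Ramsey Numbers of Countable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Hajnal and P\'osa showed in 1975 that every countable graph
has an induced Ramsey graph of size at most $2^{\aleph_0}$, and that a
countable one need not exist. We close the gap between these bounds by
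proving in {\rm ZFC} that a single graph of size $\aleph_1$ serves for
all countable graphs and all finite numbers of colors. We then
determine the induced Ramsey number of every countably infinite graph,
and show that the bound $\aleph_1$ fails for colorings of triangles and
larger cliques.
\end{abstract}
\maketitle

\section{Introduction}
Ramsey's theorem finds a complete graph inside a larger complete graph
whose edges have been colored. To find a prescribed graph, with its
non-edges as well as its edges, one must choose the larger graph with
more care. For graphs $G$ and $H$ and a cardinal $r$, write
$G\to(H)_r$ if for every coloring of the edges of $G$ with $r$ colors
there is an induced copy of $H$ in $G$ whose edges all have the same
color.\footnote{Graphs are simple and undirected, and the size of a
graph is the cardinality of its vertex set. We work in {\rm ZFC}.} We
call such a $G$ a \emph{host} for $H$. The \emph{induced Ramsey number}
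$\ir(H,r)$ is the least size of a host, if there is one. We will
compute this number for all countably infinite $H$ and finite $r$.

For finite $H$ and $r$, finite hosts were found independently by Deuber
\cite{deuber}, by Erd\H{o}s, Hajnal and P\'osa \cite{ehp}, and by
R\"odl \cite{rodl}. For uncountable $H$, even the existence of a host
is undecidable. Hajnal and Komj\'ath \cite{hk} showed that it is
consistent for a graph of size $\aleph_1$ to have no host for two
colors, and Shelah \cite{shelah} showed that it is consistent for every
graph to have a host for every number of colors. The countable case is
the subject of the following theorem.

\begin{theorem}[Erd\H{o}s, Hajnal and P\'osa \cite{ehp}]\label{th:ehp}
Let $H$ be a countable graph and let $2\leq r<\omega$.
\begin{itemize}
\item[(1)] $\ir(H,r)\leq 2^{\aleph_0}$.
\item[(2)] If $H$ is locally finite, then $\ir(H,2)\leq\aleph_0$.
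\item[(3)] If $H$ is the complete bipartite graph $K_{\omega,\omega}$,
then $\ir(H,r)\geq\aleph_1$.
\end{itemize}
\end{theorem}

So the least cardinal that bounds the induced Ramsey numbers of all
countable graphs lies between $\aleph_1$ and $2^{\aleph_0}$. To our
knowledge, its value has not been determined without the Continuum
Hypothesis. One might expect it to behave like a cardinal
characteristic of the continuum. With $2^{\aleph_0}$ vertices
available, we can shrink a countable set to an infinite set on which
the coloring is well behaved, and still find a vertex whose
neighborhood splits what is left. Under ${\rm MA}_{\aleph_1}$, no
family of $\aleph_1$ sets splits all infinite subsets of a countable
set. Nevertheless, we will see that $\aleph_1$ vertices always suffice,
and that very little needs to be assumed about the host.

A \emph{pattern} in a graph with vertex set $V$ is a finite partial
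function $s$ from $V$ to $2$. Let $[s]$ be the set of all
$w\in V\setminus\dom(s)$ such that, for each $v\in\dom(s)$, the vertex
$w$ is adjacent to $v$ if and only if $s(v)=1$. The \emph{Rado graph}
$R$ is the unique countable graph in which every $[s]$ is nonempty.

\begin{definition}\label{def:rich}
A graph is \emph{rich} if $[s]$ is uncountable for every pattern $s$.
\end{definition}

Rich graphs of size $\aleph_1$ are easy to construct, and they will be
our hosts. The next notion identifies the graphs for which a countable
host is enough.

\begin{definition}\label{def:tame}
A linear order $\prec$ of the vertices of a graph is \emph{tame} if
\begin{itemize}
\item[(1)] the neighborhood of every vertex is a union of finitely many
$\prec$-convex sets,
\item[(2)] for every vertex $w$, only finitely many vertices begin a
$\prec$-increasing path of the graph that ends at $w$.
\end{itemize}
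\end{definition}

For example, any order of type $\omega$ is tame for a locally finite
graph or for a complete graph. We can now state our results.

\begin{theorem}\label{th:main}
Let $2\leq r<\omega$.
\begin{itemize}
\item[(1)] If $G$ is rich, then $G\to(H)_r$ for every countable graph
$H$. In fact, every coloring of all pairs of vertices of $G$ with $r$
colors is constant on the edges, and constant on the non-edges, of some
induced copy of $H$.
\item[(2)] If $H$ is countably infinite, then $\ir(H,r)=\aleph_0$ when
$H$ has a tame order, and $\ir(H,r)=\aleph_1$ otherwise. In particular,
\[\ir(R,r)=\ir(K_{\omega,\omega},r)=\aleph_1.\]
\item[(3)] If $3\leq k<\omega$ and $G$ has size at most $\aleph_{k-2}$,
then the $k$-cliques of $G$ can be colored with two colors so that both
colors occur in every induced copy of $R$.
\end{itemize}
\end{theorem}

The main result is (1). We prove it in Section \ref{sec:main}, using a
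finitely additive measure constructed in Section \ref{sec:prelim}. The
proof borrows the energy argument of Szemer\'edi's regularity lemma, in
the language of conditional expectations used by Tao \cite{tao}. Part
(2) is proved in Section \ref{sec:numbers}. It combines (1) with the
known analysis of edge colorings of $R$, in which two colors are
unavoidable \cite{ehp} and any finite number can be reduced to two
\cite{ps}. Passing to an uncountable host removes the second color.
This resembles Galvin's conjecture on copies of the rationals in
uncountable sets of reals, proved from large cardinals by Raghavan and
Todorcevic \cite{rt1} and in {\rm ZFC} by Inamdar \cite{inamdar},
although we do not use their methods. Part (3) is proved in Section
\ref{sec:cliques}, which ends with two related questions that we do not
settle.

\section{Rich graphs and measures}\label{sec:prelim}
In this section, we put a measure on a rich graph for which the
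neighborhoods of the vertices behave like independent tosses of a fair
coin. We also record a standard fact about the Rado graph.

\begin{proposition}\label{prop:exists}
There is a rich graph of size $\aleph_1$.
\end{proposition}
\begin{proof}
Let $\la s_\alpha\mid\alpha<\omega_1\ra$ list the finite partial
functions from $\omega_1$ to $2$, each of them uncountably many times.
For $\xi<\alpha<\omega_1$, join $\xi$ to $\alpha$ when
$\xi\in\dom(s_\alpha)$ and $s_\alpha(\xi)=1$. If $s_\alpha=s$ and
$\dom(s)\subseteq\alpha$, then $\alpha\in[s]$.
\end{proof}

\begin{proposition}\label{prop:measure}
Suppose $G$ is a rich graph with vertex set $V$. Then there is a
finitely additive probability measure $\mu$, defined on all subsets of
$V$, such that
\begin{itemize}
\item[(1)] $\mu([s])=2^{-|s|}$ for every pattern $s$,
\item[(2)] $\mu(C)=0$ for every countable $C\subseteq V$.
\end{itemize}
\end{proposition}
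\begin{proof}
Let $I$ be the set of pairs $(F,C)$ with $F\subseteq V$ finite and
$C\subseteq V$ countable, directed by inclusion in both coordinates.
Given $(F,C)\in I$, choose one vertex from $[t]\setminus C$ for each
$t:F\to 2$, and let $\mu_{F,C}$ be the uniform probability measure on
these $2^{|F|}$ vertices. Then $\mu_{F,C}(C)=0$, and
$\mu_{F,C}([s])=2^{-|s|}$ whenever $\dom(s)\subseteq F$. Take an
ultrafilter on $I$ containing $\{j\in I\mid j\geq i\}$ for each
$i\in I$, and let $\mu(A)$ be the limit of $\mu_{F,C}(A)$ along it.
\end{proof}

Fix such $G$, $V$ and $\mu$. We will use $\mu$ in two ways. First, every
bounded $\varphi:V\to\mathbb R$ is a uniform limit of functions with
finite range, and so has an integral $\int\varphi\,d\mu$. This integral
is linear and positive. Hence
\begin{equation}\label{eq:markov}
\text{if $\varphi\geq0$ and $\textstyle\int\varphi\,d\mu=0$, then
$\mu(\{v\mid\varphi(v)\geq\delta\})=0$ for each $\delta>0$.}
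\end{equation}

Second, we represent $\mu$ by a countably additive measure. Let
$\Omega$ be the compact space of ultrafilters on $V$. Its clopen sets
are the sets $\widehat A=\{p\in\Omega\mid A\in p\}$ for $A\subseteq V$.
Let $\Sigma$ be the $\sigma$-algebra that they generate. By
compactness, $\widehat A\mapsto\mu(A)$ is countably additive on the
algebra of clopen sets, and so it extends to a probability measure $P$
on $\Sigma$. We write $1_A$ for the indicator function of $\widehat A$,
so that $1_{A\cap B}=1_A1_B$ and $\int 1_A\,dP=\mu(A)$. All norms and
conditional expectations refer to $(\Omega,\Sigma,P)$, and relations
between functions on $\Omega$ are meant $P$-almost everywhere.

For $v\in V$, let $N_1(v)$ be the neighborhood of $v$, and let
$N_0(v)=V\setminus(N_1(v)\cup\{v\})$.

\begin{lemma}\label{le:bessel}
Suppose $\cN\subseteq\Sigma$ is a countably generated $\sigma$-algebra.
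Then for all but countably many $v\in V$,
\[\E(1_{N_0(v)}\mid\cN)=\E(1_{N_1(v)}\mid\cN)=\tfrac12.\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:measure}(1), the functions
$\rho_v=1_{N_1(v)}-1_{N_0(v)}$ are orthonormal in $L^2(\Sigma)$. By
Bessel's inequality, each element of $L^2(\Sigma)$ is orthogonal to all
but countably many of them. Since $L^2(\cN)$ is separable, all but
countably many $\rho_v$ are orthogonal to the whole of $L^2(\cN)$, that
is, $\E(\rho_v\mid\cN)=0$. As $1_{N_0(v)}+1_{N_1(v)}=1$, the conclusion
follows.
\end{proof}

Call a set $D$ of vertices of the Rado graph \emph{nowhere dense} if
every pattern extends to a pattern $t$ with $D\cap[t]=\emptyset$, and
\emph{somewhere dense} otherwise. Singletons are nowhere dense, and so
are finite unions of nowhere dense sets. The whole vertex set is
somewhere dense. Hence every finite partition of $R$ has a somewhere
dense piece.

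\begin{lemma}\label{le:rado}
Suppose $\lhd$ is a well-order of $R$, the set $D\subseteq R$ is
somewhere dense, and $H$ is a graph on $\omega$. Then there are
$w_0\lhd w_1\lhd\cdots$ in $D$ such that $n\mapsto w_n$ is an induced
embedding of $H$ into $R$.
\end{lemma}
\begin{proof}
Replace $D$ by its shortest somewhere dense $\lhd$-initial segment.
Then for each $u\in D$, the set
$D_u=\{w\in D\mid w\lhd u\}\cup\{u\}$ is nowhere dense. Fix a pattern
$s$ such that $D\cap[t]\neq\emptyset$ for all patterns $t\supseteq s$,
and pick $w_0\in D\cap[s]$. Suppose that
$w_0\lhd\cdots\lhd w_{n-1}$ have been chosen in $D\cap[s]$. They lie
outside $\dom(s)$, so there is a pattern $t\supseteq s$, defined on all
of them, with $t(w_m)=1$ exactly when $m$ is adjacent to $n$ in $H$.
Extend $t$ to a pattern $t'$ with $D_{w_{n-1}}\cap[t']=\emptyset$, and
pick $w_n\in D\cap[t']$.
\end{proof}

\section{Rich graphs are hosts}\label{sec:main}
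In this section, we prove Theorem \ref{th:main}(1). Keep $G$, $V$,
$\mu$ and $P$ as above, and fix a coloring $c:[V]^2\to r$ with
$r<\omega$. For $v\in V$, $e<2$ and $i<r$, let
\[C_{v,e,i}=\{w\in N_e(v)\mid c(\{v,w\})=i\}
\qquad\text{and}\qquad f_{v,e,i}=1_{C_{v,e,i}}.\]

We will choose vertices one at a time. After $n$ steps there will be
$2^n$ sets of candidates for the later vertices, one for each pattern
over the vertices already chosen. The next vertex must come from a
prescribed one of these sets, and must split all of them using the same
two colors. The danger is that its colors distinguish between the sets.
The first lemma gives a single countably generated $\sigma$-algebra
that accounts for everything a typical vertex can distinguish.

\begin{lemma}\label{le:energy}
There is a countably generated $\sigma$-algebra $\cN\subseteq\Sigma$
with the following property. For every $A\subseteq V$ and
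$\varepsilon>0$, there is a $\mu$-null set $Z\subseteq V$ such that for
all $v\in V\setminus Z$, $e<2$ and $i<r$,
\begin{equation}\label{eq:indep}
\bigl\|\E(1_Af_{v,e,i}\mid\cN)
-\E(1_A\mid\cN)\,\E(f_{v,e,i}\mid\cN)\bigr\|_1<\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
Define the \emph{energy} of a countably generated $\sigma$-algebra
$\cN\subseteq\Sigma$ by
\[\mathcal E(\cN)=\int\sum_{e<2}\sum_{i<r}
\|\E(f_{v,e,i}\mid\cN)\|_2^2\;d\mu(v).\]
For fixed $v$ the sets $C_{v,e,i}$ are pairwise disjoint, so the
integrand lies between $0$ and $1$. If $\cN\subseteq\cN'$, then
Pythagoras' theorem gives
\begin{equation}\label{eq:pyth}
\mathcal E(\cN')-\mathcal E(\cN)=\int\sum_{e<2}\sum_{i<r}
\|\E(f_{v,e,i}\mid\cN')-\E(f_{v,e,i}\mid\cN)\|_2^2\;d\mu(v).
\end{equation}
In particular, energy is monotone. Choose countably generated
$\sigma$-algebras $\cN_n$, for $n<\omega$, whose energies tend to the
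supremum of all energies, and let $\cN$ be generated by their union.
Then $\cN$ is countably generated and attains the supremum.

Given $A$ and $\varepsilon$, let $\cN'$ be generated by $\cN$ and
$\widehat A$. The left side of \eqref{eq:pyth} is $0$ by maximality. So
by \eqref{eq:markov}, there is a $\mu$-null set $Z$ outside which the
integrand in \eqref{eq:pyth} is less than $\varepsilon^2$. Let
$v\notin Z$ and $f=f_{v,e,i}$. Since $1_A$ is $\cN'$-measurable,
\[\E(1_Af\mid\cN)-\E(1_A\mid\cN)\,\E(f\mid\cN)
=\E\bigl(1_A\cdot(\E(f\mid\cN')-\E(f\mid\cN))\bigm|\cN\bigr).\]
The $L^1$-norm of the right side is at most
$\|\E(f\mid\cN')-\E(f\mid\cN)\|_2$, which is less than $\varepsilon$.
\end{proof}

Fix $\cN$ as in Lemma \ref{le:energy}. Our sets of candidates will be
pairwise disjoint, but we will arrange that they overlap as far as
$\cN$ can tell.

\begin{definition}\label{def:linked}
A finite nonempty family $\cA$ of subsets of $V$ is \emph{linked} if
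\[\int\min_{A\in\cA}\E(1_A\mid\cN)\,dP>0.\]
\end{definition}

The family $\{V\}$ is linked. Every member $A$ of a linked family has
$\mu(A)>0$, because $\mu(A)=\int\E(1_A\mid\cN)\,dP$.

\begin{lemma}\label{le:step}
Suppose $\cA$ is linked and $B\in\cA$. Then there are $v\in B$ and
$d:2\to r$ such that the family
\[\{A\cap C_{v,e,d(e)}\mid A\in\cA\text{ and }e<2\}\]
is linked.
\end{lemma}
\begin{proof}
Let
\[g=\min_{A\in\cA}\E(1_A\mid\cN),\qquad m=\int g\,dP,\qquad
\varepsilon=\frac{m}{8r^3|\cA|}.\]
By Lemma \ref{le:energy} and the finiteness of $\cA$, the vertices $v$
for which \eqref{eq:indep} fails for some $A\in\cA$, $e<2$ and $i<r$
form a $\mu$-null set. The vertices for which the conclusion of Lemma
\ref{le:bessel} fails form a countable set, which is $\mu$-null by
Proposition \ref{prop:measure}(2). Since $\mu(B)>0$, we can choose
$v\in B$ outside both sets.

For each $e<2$, we have
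\[\sum_{i<r}\E(f_{v,e,i}\mid\cN)=\E(1_{N_e(v)}\mid\cN)=\tfrac12.\]
Therefore the $r^2$ sets
\[W_d=\Bigl\{p\in\Omega\Bigm|
\E(f_{v,e,d(e)}\mid\cN)(p)\geq\frac1{2r}\text{ for both }e<2\Bigr\},
\qquad d:2\to r,\]
cover $\Omega$ up to a $P$-null set. Choose $d$ with
$\int_{W_d}g\,dP\geq m/r^2$. For $A\in\cA$ and $e<2$, let
\[h_{A,e}=\E(1_Af_{v,e,d(e)}\mid\cN)\qquad\text{and}\qquad
h'_{A,e}=\E(1_A\mid\cN)\,\E(f_{v,e,d(e)}\mid\cN).\]
Each $h'_{A,e}$ is nonnegative, and is at least $g/(2r)$ on $W_d$. By
\eqref{eq:indep}, we have $\|h_{A,e}-h'_{A,e}\|_1<\varepsilon$. Hence
\begin{align*}
\int\min_{A,e}h_{A,e}\,dP
&\geq\int\min_{A,e}h'_{A,e}\,dP-\sum_{A,e}\|h_{A,e}-h'_{A,e}\|_1\\
&\geq\frac{m}{2r^3}-2|\cA|\varepsilon=\frac{m}{4r^3}>0.
\end{align*}
Since $h_{A,e}=\E(1_{A\cap C_{v,e,d(e)}}\mid\cN)$, the new family is
linked.
\end{proof}

\begin{theorem}\label{th:rich}
Suppose $G$ is a rich graph with vertex set $V$, and $c:[V]^2\to r$ for
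some $r<\omega$. Then there is $d:2\to r$ such that every countable
graph has an induced copy in $G$ whose edges all have color $d(1)$ and
whose non-edges all have color $d(0)$.
\end{theorem}
\begin{proof}
Take $\omega$ as the vertex set of $R$. For $n<\omega$, define
$t_n:n\to2$ by letting $t_n(m)=1$ if and only if $m$ is adjacent to $n$
in $R$. We define vertices $v_n$, functions $d_n:2\to r$, and sets
$A_t\subseteq V$ for $t\in2^{<\omega}$, so that $\{A_t\mid t\in2^n\}$
is linked for each $n$. Let $A_\emptyset=V$. At step $n$, apply Lemma
\ref{le:step} to the family $\{A_t\mid t\in2^n\}$ and its member
$A_{t_n}$. This gives $v_n\in A_{t_n}$ and $d_n$, and we let
\[A_{t^\frown e}=A_t\cap C_{v_n,e,d_n(e)}
\qquad\text{for $t\in2^n$ and $e<2$.}\]

Suppose $m<n$, and let $e=t_n(m)$. Then
\[v_n\in A_{t_n}\subseteq A_{t_n\restrict(m+1)}\subseteq
C_{v_m,e,d_m(e)}.\]
So $v_m\neq v_n$, these two vertices are adjacent if and only if $e=1$,
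and $c(\{v_m,v_n\})=d_m(e)$. In particular, $n\mapsto v_n$ is an
induced embedding of $R$ into $G$.

There are only finitely many functions from $2$ to $r$, so for one of
them, say $d$, the set $D=\{n<\omega\mid d_n=d\}$ is somewhere dense in
$R$. In the subgraph of $G$ induced on $\{v_n\mid n\in D\}$, all edges
have color $d(1)$ and all non-edges have color $d(0)$. By Lemma
\ref{le:rado}, this subgraph contains an induced copy of every
countable graph.
\end{proof}

This proves Theorem \ref{th:main}(1). With Proposition
\ref{prop:exists}, it gives the promised improvement of Theorem
\ref{th:ehp}(1).

\begin{corollary}\label{cor:aleph1}
There is a graph $G$ of size $\aleph_1$ such that $G\to(H)_r$ for every
countable graph $H$ and every $r<\omega$.
\end{corollary}

\section{Countable hosts}\label{sec:numbers}
By Corollary \ref{cor:aleph1}, the induced Ramsey number of a countably
infinite graph is either $\aleph_0$ or $\aleph_1$. In this section, we
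show that tame orders decide between the two values. One direction uses
a Sierpi\'nski coloring, of the kind behind Theorem \ref{th:ehp}(3).

\begin{proposition}\label{prop:necessary}
If $G$ is countable and $G\to(H)_2$, then $H$ has a tame order.
\end{proposition}
\begin{proof}
Adding isolated vertices if necessary, assume that the vertex set of
$G$ is $\omega$. Let $x_v\in2^\omega$ be the characteristic function of
the neighborhood of $v$. Let $v\prec w$ if $x_v$ is lexicographically
smaller than $x_w$, or if $x_v=x_w$ and $v<w$. For each
$s\in2^{<\omega}$, the set $\{v\mid s\subseteq x_v\}$ is
$\prec$-convex. The neighborhood of $u$ is $\{v\mid x_v(u)=1\}$, which
is a union of $2^u$ such sets. So $\prec$ satisfies Definition
\ref{def:tame}(1), and the same holds for its restriction to any
induced subgraph and for the reverse order.

Color each edge of $G$ according to whether $<$ and $\prec$ agree on
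it, and take a monochromatic induced copy of $H$. After reversing
$\prec$ if necessary, the two orders agree on all edges of this copy.
Then every $\prec$-increasing path in the copy is also $<$-increasing,
which gives Definition \ref{def:tame}(2).
\end{proof}

For the converse we use Milliken's theorem and the usual representation
of graphs in the binary tree (see, for example, \cite{sauer}). For
$h\leq\omega$, a map $\pi:2^{<h}\to2^{<\omega}$ is a \emph{strong
embedding} if $|\pi(s)|$ depends only on $|s|$, and
$\pi(s)^\frown e\subseteq\pi(s^\frown e)$ whenever
$s^\frown e\in2^{<h}$. We need the following case of the theorem.

\begin{theorem}[Milliken \cite{milliken}]\label{th:milliken}
For every coloring of the strong embeddings
$\tau:2^{<3}\to2^{<\omega}$ with finitely many colors, there is a
strong embedding $\pi:2^{<\omega}\to2^{<\omega}$ such that all the maps
$\pi\circ\tau$ have the same color.
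\end{theorem}

\begin{proposition}\label{prop:sufficient}
There is a countable graph $T$ such that $T\to(H)_r$ for every
$r<\omega$ and every countably infinite graph $H$ with a tame order.
\end{proposition}
\begin{proof}
The vertex set of $T$ is $2^{<\omega}$, and its edges are the pairs
$\{s,t\}$ with $|s|<|t|$ and $t(|s|)=1$. Call such an edge
\emph{rising} if $s\not\subseteq t$ and $s$ has the value $0$ at the
first place where $s$ and $t$ differ. The rising edges are exactly the
pairs $\{\tau(\la0\ra),\tau(\la1,1\ra)\}$ for strong embeddings
$\tau:2^{<3}\to2^{<\omega}$. Indeed, such pairs are clearly rising
edges. Given a rising edge $\{s,t\}$, let $\tau(\emptyset)$ be the
longest common initial segment of $s$ and $t$, let $\tau(\la0\ra)=s$,
$\tau(\la1\ra)=t\restrict|s|$ and $\tau(\la1,1\ra)=t$, and choose the
other three values to be suitable extensions of length $|t|$.

A strong embedding of $2^{<\omega}$ is an induced embedding of $T$ into
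itself. By Theorem \ref{th:milliken}, for every finite coloring of the
edges of $T$ there is such an embedding that sends all rising edges to
edges of one color. So it is enough to find an induced copy of $H$ in
$T$ all of whose edges are rising.

Let $\prec$ be a tame order of $H$. We can list the vertices of $H$ as
$\la w_n\mid n<\omega\ra$, without repetition, so that $w_m\prec w_n$
whenever $m<n$ and $w_m$ is adjacent to $w_n$. To do so, go through the
vertices $w$ in any order of type $\omega$, and each time append, in
$\prec$-increasing order, the vertices not yet listed that lie on
$\prec$-increasing paths ending at $w$. There are finitely many of
these by Definition \ref{def:tame}(2).

Next, we form a list $\la Z_l\mid l<\omega\ra$ of sets of vertices. At
step $m$, append finitely many final segments of $\prec$, including
$\{w\mid w_m\prec w\}$, such that the neighborhood of $w_m$ is a
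Boolean combination of them. This is possible by Definition
\ref{def:tame}(1). Then append the neighborhood of $w_m$, and let $l_m$
be its position in the list. Define $s_n:l_n\to2$ by letting $s_n(l)=1$
if and only if $w_n\in Z_l$.

For $m<n$, we have $s_n(|s_m|)=1$ if and only if $w_n$ is adjacent to
$w_m$. So $w_n\mapsto s_n$ is an induced embedding of $H$ into $T$.
Suppose that $m<n$ and that $w_m$ and $w_n$ are adjacent. Then
$w_m\prec w_n$, so there is a least $l$ such that $Z_l$ contains exactly
one of them, and $l<l_m$. The set $Z_l$ cannot be a Boolean combination
of earlier sets in the list, and so it is a final segment. Thus
$s_m(l)=0$ and $s_n(l)=1$, and the edge $\{s_m,s_n\}$ is rising.
\end{proof}

\begin{proposition}\label{prop:examples}
Neither $K_{\omega,\omega}$ nor $R$ has a tame order.
\end{proposition}
\begin{proof}
Each side of $K_{\omega,\omega}$ is a neighborhood, so in a tame order
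each side would contain an infinite convex set. One of these two
disjoint convex sets lies entirely below the other, contrary to
Definition \ref{def:tame}(2). Tame orders restrict to induced
subgraphs, and $K_{\omega,\omega}$ is an induced subgraph of $R$.
\end{proof}

Theorem \ref{th:main}(2) follows from Corollary \ref{cor:aleph1} and
Propositions \ref{prop:necessary}, \ref{prop:sufficient} and
\ref{prop:examples}.

\section{Colorings of larger cliques}\label{sec:cliques}
In this section, we show that Corollary \ref{cor:aleph1} is special to
colorings of pairs. We combine the coloring of Proposition
\ref{prop:necessary} with one half of Kuratowski's characterization of
the cardinals $\aleph_n$. Raghavan and Todorcevic \cite{rt2} found a
similar dependence on the dimension in Galvin's problem.

\begin{lemma}[Kuratowski \cite{kuratowski}]\label{le:kuratowski}
If $n<\omega$ and $|X|\leq\aleph_n$, then there is
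$F:[X]^n\to[X]^{\leq\omega}$ such that every $u\in[X]^{n+1}$ has an
element $y$ with $y\in F(u\setminus\{y\})$.
\end{lemma}
\begin{proof}
For $n=0$, let $F(\emptyset)=X$. For the step from $n$ to $n+1$, we may
assume that $X$ is an ordinal at most $\omega_{n+1}$. For each
$\beta\in X$, choose $F_\beta:[\beta]^n\to[\beta]^{\leq\omega}$ by the
inductive hypothesis, and let $F(a)=F_{\max a}(a\setminus\{\max a\})$.
Given $u\in[X]^{n+2}$ with maximum $\beta$, the element $y$ that
$F_\beta$ provides for $u\setminus\{\beta\}$ is as required.
\end{proof}

For a graph $G$, let $G^{(k)}$ be the $k$-uniform hypergraph on the
same vertices whose edges are the $k$-cliques of $G$.

\begin{theorem}\label{th:cliques}
Suppose $3\leq k<\omega$ and $\mathcal G$ is a $k$-uniform hypergraph
of size at most $\aleph_{k-2}$. Then the edges of $\mathcal G$ can be
colored with two colors so that no induced copy of $R^{(k)}$ is
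monochromatic.
\end{theorem}
\begin{proof}
We may assume that the vertex set is $\omega_{k-2}$. Take $F$ from
Lemma \ref{le:kuratowski} with $n=k-2$, enlarged so that its values are
nonempty, and write $F(a)=\{y^a_i\mid i<\omega\}$. For a vertex $x$,
define $p_a(x)\in2^\omega$ by letting $p_a(x)(i)=1$ if and only if
$a\cup\{y^a_i,x\}$ is an edge of $\mathcal G$. Every edge can be
written uniquely as $a\cup\{x,x'\}$ with $\max a<x<x'$. Give it color
$0$ if $p_a(x)\leq p_a(x')$ lexicographically, and color $1$ otherwise.

Let $H$ be the graph on $\omega$ whose only non-edges are the pairs
$\{j,m\}$ with $j\leq k-2$, $m\geq k$ and $m\equiv j\pmod k$. Suppose
that some induced copy of $R^{(k)}$ is monochromatic. The order of the
ordinals induces a well-order of $R$. So by Lemma \ref{le:rado}, there
are $z_0<z_1<\cdots$ in the copy such that $n\mapsto z_n$ is an induced
embedding of $H^{(k)}$ into $\mathcal G$. Let
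$u=\{z_0,\ldots,z_{k-2}\}$. By the choice of $F$, there are $j\leq k-2$
and $i<\omega$ such that $z_j=y^a_i$, where $a=u\setminus\{z_j\}$.

Let $M$ be the set of all $m\geq k$ that are congruent to $j$ or to
$k-1$ modulo $k$. For $m<m'$ in $M$, the set $a\cup\{z_m,z_{m'}\}$ is
an edge of the copy. These edges all have the same color, so the
sequence $\la p_a(z_m)\mid m\in M\ra$ is lexicographically monotone. By
induction on the coordinate, each coordinate of such a sequence is
eventually constant. But for $m\in M$, we have $p_a(z_m)(i)=1$ if and
only if $u\cup\{z_m\}$ is an edge, that is, if and only if
$m\equiv k-1\pmod k$. So coordinate $i$ takes both values infinitely
often, a contradiction.
\end{proof}

An induced copy of $R$ in a graph $G$ gives an induced copy of
$R^{(k)}$ in $G^{(k)}$. So Theorem \ref{th:main}(3) is the case
$\mathcal G=G^{(k)}$ of Theorem \ref{th:cliques}. In particular, under
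the Continuum Hypothesis the bound of Theorem \ref{th:ehp}(1) fails for
colorings of triangles and for triple systems. We have no upper bound
to match Theorem \ref{th:cliques}.

\begin{question}
Let $3\leq k<\omega$. Does {\rm ZFC} prove that there is a graph $G$
such that every coloring of the $k$-cliques of $G$ with two colors is
constant on some induced copy of $R$?
\end{question}

The finiteness of $r$ is essential in Corollary \ref{cor:aleph1}, since
the edges of a graph of size at most $2^{\aleph_0}$ can be colored with
countably many colors without a monochromatic triangle. Hajnal
\cite{hajnal} proved that every finite graph has a host for any number
of colors. The corresponding problem for countable graphs, recorded in
\cite[Question 4.15]{reiher}, is not decided by our results.

\begin{question}
Does {\rm ZFC} prove that there is a graph $G$ with $G\to(R)_\omega$?
\end{question}

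\end{document}
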